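\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The elliptic C$_n$ Jackson sum]{A direct proof of the
elliptic C$_n$ Jackson sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 33D67; Secondary 33D15, 33E05}

\begin{abstract}
We prove Warnaar's elliptic C$_n$ Jackson sum by one application of
Liouville's theorem. The proof uses no determinant, no induction, no
addition formula and no one-variable summation, and it yields the
Frenkel--Turaev sum as the case $n=1$.
\end{abstract}

\maketitle

\section{Introduction}
Jackson's ${_8\phi_7}$ sum has an elliptic analogue, due to Frenkel and
Turaev~\cite{FT97}, and several extensions to root systems. The first
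identity to combine these two directions was the C$_n$ sum of
Warnaar~\cite[Thm.~5.1]{Warnaar02}, which evaluates a series over the cube
$\{0,\dots,N\}^n$ and whose basic case had been found by
Schlosser~\cite{Schlosser00}. Rosengren~\cite{Rosengren01,Rosengren04} later
derived two other elliptic C$_n$ Jackson sums from it; see \cite{RW17} for a
survey.

Warnaar, like Schlosser, used the determinant method of Gustafson and
Krattenthaler~\cite{GK97}. He first established an elliptic determinant
evaluation by a Liouville argument. With it he rewrote the series as a
determinant of one-variable series, summed each entry by the Frenkel--Turaev
formula, and evaluated the resulting determinant. The generalizations of
Rosengren and Schlosser~\cite{RS03} are obtained in the same way. For the
basic case Guo and Zeng~\cite{GZ07} gave a proof without determinants. They
settled $N=1$ by a polynomial argument together with Jackson's sum, and then
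carried out an induction on $N$. Closest to the present paper is Rains' short
proof of the elliptic case $N=1$ \cite[Prop.~1.1 and Cor.~1.2]{Rains06}. There
a symmetry shows that the suitably normalized sum has no poles and is
therefore constant, and the constant is read off at a point where one term
survives.

We show that Rains' plan, including his choice of evaluation point, can be
carried out for all $N$ at once. The obstacle is that for $N>1$ the summand
has poles which are not fixed by the symmetry of the sum. We overcome it by
writing the summand as a product over the points $x,xq,\dots,xq^N$, in which
form these poles are seen to cancel in pairs. Nothing is needed beyond the
zeros and the two functional equations of the theta function, and Liouville's
theorem.

Section~\ref{secE} fixes the notation, section~\ref{secC} contains the theorem
and its proof, and section~\ref{secD} relates the argument to known difference
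operators. The one-variable quadratic and cubic identities of
\cite{Warnaar02} are independent of the C$_n$ sum and are not treated here.

\section{Theta functions and elliptic shifted factorials}\label{secE}
For $|p|<1$ and $k\geq 0$ put
\begin{equation*}
E(x)=\prod_{j=0}^{\infty}(1-xp^j)(1-p^{j+1}/x),\qquad
(a)_k=\prod_{j=0}^{k-1}E(aq^j),
\end{equation*}
and $(a_1,\dots,a_m)_k=(a_1)_k\cdots(a_m)_k$. Thus $(a)_k$ is the symbol
$(a;q,p)_k$ of \cite{Warnaar02}. Let $p\neq 0$. It is clear from the product
that $E$ is holomorphic on $\C^*=\C\setminus\{0\}$, that its zeros are simple
and form the set $p^{\Z}$, and that
\begin{equation}\label{Erel}
E(px)=E(1/x)=-E(x)/x.
\end{equation}

We say that a meromorphic function $f$ on $\C^*$ has \emph{degree} $r$ if
\begin{equation}\label{deg}
f(1/z)=f(z)\quad\text{and}\quad
f(p^mz)=(p^mz^2)^{-rm}f(z)\qquad(m\in\Z).
\end{equation}
The second condition follows from its case $m=1$, and degrees add under
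multiplication. By \eqref{Erel} the bracket
\begin{equation*}
[u,v]=u^{-1}E(uv)E(u/v)
\end{equation*}
satisfies $[u,v]=-[v,u]$ and has degree $1$ in each of $u$ and $v$.

\section{The C$_n$ Jackson sum}\label{secC}
The result to be proved is \cite[Thm.~5.1]{Warnaar02}.
\begin{theorem}\label{thm}
Let $n\geq 1$ and $N\geq 0$ be integers and let $bcde=a^2q^{N-n+2}$. Then,
whenever no denominator vanishes,
\begin{multline}\label{sum}
\sum_{k_1,\dots,k_n=0}^N\;
\prod_{1\leq i<j\leq n}\frac{E(q^{k_i-k_j}x_i/x_j)E(ax_ix_jq^{k_i+k_j})}
{E(x_i/x_j)E(ax_ix_jq^N)} \\
\times\prod_{i=1}^n \frac{E(ax_i^2q^{2k_i})}{E(ax_i^2)}
\frac{(ax_i^2,bx_i,cx_i,dx_i,ex_i,q^{-N})_{k_i}\,q^{ik_i}}
{(q,aqx_i/b,aqx_i/c,aqx_i/d,aqx_i/e,ax_i^2q^{N+1})_{k_i}}\\
=\prod_{i=1}^n\frac{(aqx_i^2,aq^{2-i}/bc,aq^{2-i}/bd,aq^{2-i}/cd)_N}
{(aq^{2-n}/bcdx_i,aqx_i/b,aqx_i/c,aqx_i/d)_N}.
\end{multline}
\end{theorem}

Dividing each $x_i$ by $a^{1/2}$ and multiplying $b,c,d,e$ by $a^{1/2}$
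removes $a$, so we take $a=1$. By continuity we may also assume that $p\neq 0$,
that $q^j\notin p^{\Z}$ for all integers $j\neq 0$, and that $b,c,d$ are
generic.

For a single variable $x$ write $z_j=xq^j$ $(0\leq j\leq N)$, and define
\begin{equation*}
g(z)=z^{-2}E(bz)E(cz)E(dz)E(ez),\qquad
w_k(x)=\prod_{j=0}^{k-1}\frac{g(z_j)}{[z_k,z_j]}
\prod_{j=k+1}^{N}\frac{g(1/z_j)}{[z_k,z_j]}.
\end{equation*}
Since $bcde=q^{N-n+2}$, equation \eqref{Erel} gives
\begin{equation}\label{gper}
g(p^mz)=q^{(n-N-2)m}(p^mz^2)^{-2m}g(z)\qquad(m\in\Z).
\end{equation}
The $w_k$ will turn out to be the one-variable factors in \eqref{sum}. The
property of them that we need is the following.

\begin{lemma}\label{lem}
If $f$ is holomorphic on $\C^*$ and has degree $n-1$, then
$G(x)=\sum_{k=0}^N w_k(x)f(xq^k)$ is holomorphic on $\C^*$ and satisfies
\begin{equation}\label{Grel}
G(q^{-N}/x)=G(x),\qquad G(px)=(pq^Nx^2)^{1-n}G(x).
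\end{equation}
\end{lemma}

\begin{proof}
The substitution $x\to q^{-N}/x$ sends $z_j$ to $1/z_{N-j}$, and so
interchanges the terms $k$ and $N-k$. This is the first relation.

Under $x\to px$ the $j$th factor of $w_k$ is multiplied by
$q^{\pm(n-N-2)}(z_k/z_j)^2$, with the upper sign for $j<k$ and the lower sign
for $j>k$. Hence $w_k$ is multiplied by
\begin{equation*}
q^{(n-N-2)(2k-N)}q^{(N+1)(2k-N)}=q^{(n-1)(2k-N)},
\end{equation*}
while $f(z_k)$ is multiplied by $(pq^{2k}x^2)^{1-n}$. The second relation
thus holds term by term.

A pole of a term can occur only at a point $\xi$ with $\xi^2q^s=p^m$ for some
integers $s$ and $m$, which are then unique. For $k\neq l$ the bracket
$[z_k,z_l]$ has a simple zero at $x=\xi$ if $k+l=s$, and is nonzero there
otherwise. The terms that may be singular at $\xi$ therefore come in pairs
$k<l$ with $k+l=s$. With $F(z)=f(z)/\prod_{j\neq k,l}[z,z_j]$, such a pair
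adds up to
\begin{equation}\label{pair}
\frac{\prod_{j<k}g(z_j)\prod_{j>l}g(1/z_j)}{[z_k,z_l]}
\biggl(F(z_k)\prod_{j=k+1}^{l}g(1/z_j)-F(z_l)\prod_{j=k}^{l-1}g(z_j)\biggr).
\end{equation}
The difference in parentheses is holomorphic near $\xi$, and it suffices to
show that it vanishes at $\xi$. So let $x=\xi$. Then $z_j=p^m/z_{k+l-j}$ for
$k\leq j\leq l$. Since $F$ has degree $(n-1)-(N-1)=n-N$, equations \eqref{deg}
and \eqref{gper} give
\begin{align*}
F(z_l)&=q^{(N-n)(l-k)m}F(z_k),\\
g(z_j)&=q^{(n-N-2)m+2(k+l-2j)m}g(1/z_{k+l-j}).
\end{align*}
As $\sum_{j=k}^{l-1}(k+l-2j)=l-k$, the second line implies
\begin{equation*}
\prod_{j=k}^{l-1}g(z_j)=q^{(n-N)(l-k)m}\prod_{j=k+1}^{l}g(1/z_j).
\end{equation*}
The two powers of $q$ cancel, so the difference in \eqref{pair} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Consider
\begin{align*}
S&=\sum_{k_1,\dots,k_n=0}^N\;\prod_{1\leq i<j\leq n}[x_iq^{k_i},x_jq^{k_j}]
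\prod_{i=1}^n w_{k_i}(x_i),\\
D&=\prod_{1\leq i<j\leq n}x_i^{-1}E(x_i/x_j)E(x_ix_jq^N).
\end{align*}
Both are antisymmetric in $x_1,\dots,x_n$. Fix generic $x_2,\dots,x_n$. The
function $\prod_{j=2}^n[z,x_jq^{k_j}]$ has degree $n-1$ in $z$, so by
Lemma~\ref{lem} the sum $S$ is holomorphic in $x_1$ and satisfies
\eqref{Grel}. By antisymmetry it vanishes at $x_1=x_j$ for $j\geq 2$, and
hence, by \eqref{Grel}, on $p^{\Z}x_j$ and on $p^{\Z}q^{-N}/x_j$. These are
all the zeros of $D$, and they are simple. Moreover, $D$ too is multiplied by
$(pq^Nx_1^2)^{1-n}$ under $x_1\to px_1$. Thus $S/D$ is holomorphic in
$x_1\in\C^*$ and invariant under $x_1\to px_1$. By Liouville's theorem it does
not depend on $x_1$, and by symmetry it does not depend on any $x_i$.

Next we compare $S/D$ with the left-hand side $L$ of \eqref{sum}. By
\eqref{Erel} and the definition of the bracket,
\begin{align*}
\frac{g(z)}{g(1/qz)}&=q^{n-N}\prod_{t\in\{b,c,d,e\}}\frac{E(tz)}{E(qz/t)},\\
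\prod_{j\neq k}[z_k,z_j]&=(xq^k)^{-N}\,
\frac{(x^2q^k)_{N+1}}{E(x^2q^{2k})}\,\frac{(q)_k(q^{-N})_N}{(q^{-N})_k}.
\end{align*}
Taking the product of the first line over $z=z_0,\dots,z_{k-1}$, and using
$(x^2)_{N+1}/(x^2q^k)_{N+1}=(x^2)_k/(x^2q^{N+1})_k$, we obtain
\begin{equation*}
\frac{w_k(x)}{w_0(x)}=\frac{E(x^2q^{2k})}{E(x^2)}
\frac{(x^2,bx,cx,dx,ex,q^{-N})_k}
{(q,qx/b,qx/c,qx/d,qx/e,x^2q^{N+1})_k}\,q^{nk}.
\end{equation*}
The brackets in $S$ contribute the powers $q^{-(n-i)k_i}$, so
$S/D=L\prod_{i=1}^n w_0(x_i)$. Furthermore,
$g(1/z)=-bcd\,z^{-1}E(z/b)E(z/c)E(z/d)E(e/z)$ and $eq^{-N}=q^{2-n}/bcd$, so
that $w_0(x)$ is a nonzero constant times
\begin{equation*}
W(x)=\frac{(q^{2-n}/bcdx,qx/b,qx/c,qx/d)_N}{(qx^2)_N}.
\end{equation*}
Consequently $C=L\prod_{i=1}^nW(x_i)$ is independent of $x_1,\dots,x_n$.

To find $C$, take $x_i=q^{1-i}/b$. No denominator vanishes at this point,
because $b,c,d$ are generic. In a term of $L$ with
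$(k_1,\dots,k_n)\neq(0,\dots,0)$, let $i$ be the first index with $k_i>0$. If
$k_i\geq i$ then $(bx_i)_{k_i}=(q^{1-i})_{k_i}=0$. Otherwise $h=i-k_i$
satisfies $1\leq h<i$ and $k_h=0$, and $E(q^{k_h-k_i}x_h/x_i)=E(1)=0$. Only
the term with all $k_i=0$ remains, and
\begin{equation*}
L=\prod_{1\leq i<j\leq n}\frac{E(x_ix_j)}{E(x_ix_jq^N)}
=\prod_{j=1}^n\prod_{i=1}^{j-1}\frac{(x_ix_j)_N}{(qx_ix_j)_N}
=\prod_{j=1}^n\frac{(qx_j^2)_N}{(qx_j/b)_N},
\end{equation*}
since the product over $i$ telescopes. Hence
\begin{equation*}
C=\prod_{j=1}^n(q^{2-j}/bc,q^{2-j}/bd,q^{1-n+j}/cd)_N.
\end{equation*}
After replacing $j$ by $n+1-j$ in the last of the three factors, the equation
$L=C/\prod_{i=1}^nW(x_i)$ is \eqref{sum}.
\end{proof}

\section{Discussion}\label{secD}
For $n=1$ the above is a proof of the Frenkel--Turaev sum. Indeed,
Lemma~\ref{lem} with $f=1$ shows that $\sum_k w_k(x)$ is constant, and at
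$x=1/b$ only the term $k=0$ is present. The passage to general $n$ costs just
the first paragraph of the proof of Theorem~\ref{thm} and one telescoping
product.

In the variable $y=q^{N/2}x$, Lemma~\ref{lem} says that the difference
operator $f\mapsto G$ preserves the space of holomorphic functions of degree
$n-1$. Invariance properties of this kind are well known. For $N=1$ this is
Sklyanin's action on even theta functions~\cite{Sklyanin83}, and Rains and
Ruijsenaars~\cite{RR13} describe the higher-order operators of the Sklyanin
algebra by relations among the residues of their coefficients, of which the
cancellation in \eqref{pair} is reminiscent. Denominators of the form
$\prod_j[z_k,z_j]$ are likewise familiar from elliptic matrix inversion and
partial fractions~\cite{RS05,Warnaar02}. What we add is the direct
verification for the weights $w_k$, and its use to prove \eqref{sum} for every
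$N$.

This point of view also explains why the argument is shorter than the
determinant proof. The invariant space has dimension $n$, and up to
normalization Theorem~\ref{thm} evaluates the determinant of $f\mapsto G$. The
proof in \cite{Warnaar02} in effect computes the image of an explicit basis by
the Frenkel--Turaev sum, and then compares two bases by a determinant
evaluation. The proof given here only needs to know that the space is
invariant.

\end{document}
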